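\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbb F}
\newcommand\OO{\mathcal O}
\newcommand\code{\mathcal C}
\newcommand\RR{\mathcal R}
\newcommand\lra{\longrightarrow}
\newcommand\wt{\operatorname{wt}}
\newcommand\ord{\operatorname{ord}}
\newcommand\divi{\operatorname{div}}

\begin{document}
\title{The maximal number of cusps on a quintic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex quintic surface with isolated singularities has at most $18$ cusps. By an example of Borisov and Rito this bound is sharp. The proof combines the ternary code of the cusps with the intersection form of a triple cover, taken with coefficients in the Eisenstein integers.
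\end{abstract}
\maketitle

\section{Introduction}

Let $\mu(d)$ be the largest number of cusps, i.e.\ of A$_2$ points, on a degree-$d$ surface in $\PP_3(\CC)$ with no other singularities. Cuspidal surfaces are closely tied to triple covers. In \cite{Rams} Rams used the defect to compute the Hodge numbers of triple solids branched along cuspidal sextics, and compared them with the ternary codes of the cusps. He also pointed out that $\mu(6)$ is unknown: it is $36$ or $37$ by \cite{Labs}, \cite{Miyaoka}. In fact, $\mu(3)=3$ and $\mu(4)=8$ have so far been the last known values.

For nodes, the first case of general type was settled by Beauville \cite{Beauville}. Using binary codes, he showed that the maximal number of nodes on a quintic is $31$. For cusps, the results of Varchenko \cite{Varchenko} and Miyaoka \cite{Miyaoka} give
$$
\mu(5)\leq 20 .
$$
Ternary codes of cusps were studied by Barth \cite{Barth}, Tan \cite{Tan}, and Barth and Rams \cite{BR1}, \cite{BR2}. Quintics with $16$ and $17$ cusps were found by Rito \cite{Rito}. Recently Borisov and Rito \cite{BoRi} constructed a quintic with exactly $18$ cusps and no other singularities, and Borisov, Rito and Roulleau \cite{BRR} proved that there is no quintic whose singular locus consists of $20$ cusps. Thus
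$$
18\leq\mu(5)\leq 19 .
$$
A cusp imposes at most two conditions on the $40$ moduli of quintics, so a count of constants predicts a two-dimensional family of quintics with $19$ cusps. Here we show that no such surface exists.

\begin{thm}\label{main}
A quintic surface in $\PP_3(\CC)$ with isolated singularities has at most $18$ cusps.
\end{thm}

Together with the example of \cite{BoRi} this gives

\begin{cor}\label{exact}
The maximal number of cusps on a quintic surface is $\mu(5)=18$.
\end{cor}

The example of \cite{BoRi} was found and verified by computer. Our proof of the upper bound needs no machine computation, and it does not use the main theorem of \cite{BRR}, which it implies.

A quintic with $19$ cusps carries a three-divisible set of $12$ cusps, and hence a triple cover branched in these points. The cohomology of the cover contains a unimodular Hermitian lattice $L$ of rank $19$ over $\ZZ[\omega]$, where $\omega^3=1$. The remaining seven cusps span a sublattice of rank $14$. The proof rests on two observations.
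\begin{itemize}
\item One plane section of the quintic splits in the cover. It gives a vector of $L$ that is orthogonal to the seven cusps and has norm $-1$ modulo $3$.
\item The relations among the seven cusps can be divided by $\sqrt{-3}$ in $L$. The quotients lie in a very small quadratic space over $\FF_3$, whose determinant we know.
\end{itemize}
This restricts the weights of the codewords \emph{outside} the twelve cusps (Thm~\ref{residual}). No ternary code of the required size satisfies the restriction for all its words of weight $12$.

Several ingredients come from earlier work. The lower bound for the dimension of the code and the list of its weights are essentially due to Tan \cite{Tan}. The contact cubics and the equation \eqref{eq-br} are due to Barth and Rams \cite{BR1}, and the normal form \eqref{eq-normal} is the one used for general surfaces in \cite{BoRi}. We prove what we need of these facts, because we must allow all degenerate cases. The determinant of the ordinary intersection form modulo $3$ is used in \cite{BRR}. Eisenstein lattices of triple covers and their reduction modulo $\sqrt{-3}$ are familiar from \cite{ACT}.

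Sect.~\ref{sec:prel} collects the facts on codes and covers. The splitting plane section is constructed in Sect.~\ref{sec:split}, and the lattice $L$ is studied in Sect.~\ref{sec:lattice}. Sect.~\ref{sec:codes} is purely combinatorial. In the last section we complete the proof. The question of $37$ cusps on a sextic remains open (see Remark~\ref{sextic}).

\vspace{1ex}
\noindent
{\em Notations and conventions:} We work over $\CC$ and put
$$
\omega:=e^{2\pi i/3},\qquad R:=\ZZ[\omega],\qquad \theta:=\omega-\omega^2 .
$$
Thus $\theta\bar\theta=3$ and $R/\theta R=\FF_3$. A code is a linear subspace of $\FF_3^n$. The weight $\wt(c)$ of a word $c$ is the number of its non-zero coordinates. Codes carry the standard scalar product, so $c\cdot c\equiv\wt(c) \bmod 3$. The determinant of a non-degenerate symmetric bilinear form over $\FF_3$ is a well-defined element of $\{1,-1\}$.

\section{Technical preliminaries}\label{sec:prel}

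In Sects.~\ref{sec:prel}--\ref{sec:lattice} we assume that $X=\{f=0\}\subset\PP_3$ is a quintic with A-D-E singularities. We fix cusps $P_1,\ldots,P_\nu$ of $X$. The surface may have further singular points.

Let $S\to X$ be the minimal resolution and let $H$ be the pull-back of a plane. Then $K_S=H$. By simultaneous resolution \cite{Brieskorn}, $S$ is diffeomorphic to a smooth quintic. In particular it is simply connected, and
$$
H^2=5,\qquad \chi(\OO_S)=5,\qquad e(S)=55,\qquad b_2(S)=53 .
$$
Let $E_i',E_i''$ be the $(-2)$-curves over $P_i$. We put $s_i:=E_i'+E_i''$ and $t_i:=E_i'-E_i''$. The classes $H,s_1,t_1,\ldots,s_\nu,t_\nu$ are pairwise orthogonal, and
\begin{equation}\label{eq-st}
s_i^2=-2,\qquad t_i^2=-6 .
\end{equation}
The {\sl code} of the cusps is
$$
\code:=\Big\{c\in\FF_3^\nu \, : \, \sum c_it_i=0 \mbox{ in } H^2(S,\FF_3)\Big\}.
$$

\begin{lem}\label{dimension}
We have $\dim\code\geq(3\nu-52)/2$.
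\end{lem}
\begin{proof}
The classes $H,s_1,\ldots,s_\nu$ span a non-degenerate subspace of $H^2(S,\FF_3)$. Its orthogonal complement is non-degenerate of dimension $52-\nu$. In this complement the $t_i$ span a totally isotropic subspace of dimension $\nu-\dim\code$. Hence $2(\nu-\dim\code)\leq 52-\nu$.
\end{proof}

Let $c\in\code$ be a non-zero word with support $\Sigma$ and weight $w$. Let $S_c$ be obtained from $S$ by contracting $E_i',E_i''$ for $i\in\Sigma$. We put
$$
U:=S\setminus\bigcup_{i\in\Sigma}(E_i'\cup E_i'') .
$$
The word $c$ defines a cyclic triple cover $\pi:Z\to S_c$ that is branched exactly in the $w$ cusps of $S_c$ (see \cite[Lemma~3.1.1]{Tan}, \cite{Barth}). The surface $Z$ is smooth, connected and projective. A generator $\sigma$ of the covering group has $w$ fixed points, and its eigenvalues at each of them are $\omega$ and $\omega^2$.

Let $\varphi:Z\to X$ be the induced map and let $H_Z:=\varphi^*\OO_X(1)$. Then $K_Z=H_Z$ and $H_Z^2=15$. The invariant sections of $mH_Z$ are the restrictions of the forms of degree $m$. A lower index $j$ will denote the $\omega^j$-eigenspace of $\sigma$.

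\begin{lem}\label{weights}
The weight $w$ is divisible by $3$, and
$$
5-w/3\ \leq\ \dim H^0(Z,K_Z)_j\ \leq\ 1 \qquad\mbox{for } j=1,2 .
$$
In particular $w\geq12$, and for $w=12$ both eigenspaces have dimension one.
\end{lem}
\begin{proof}
Put $e_j:=\sum_i(-1)^i\dim H^i(Z,\OO_Z)_j$. Then $e_0=\chi(\OO_{S_c})=5$. The holomorphic Lefschetz formula gives
$$
e_0+\omega e_1+\omega^2e_2=\frac{w}{(1-\omega)(1-\omega^2)}=\frac w3 ,
$$
so $e_1=e_2=5-w/3$. Since $H^0(\OO_Z)_j=0$ for $j=1,2$, the lower bound follows by Serre duality.

Let $C$ be a general plane section of $X$. The curve $\varphi^{-1}(C)$ is connected, because $H_Z$ is nef and big, and it is \'etale over $C$. So restriction embeds $H^0(Z,K_Z)_j$ in $H^0(C,\OO_C(1)\otimes\eta)$, where $\eta\in\operatorname{Pic}(C)$ has order three.

Suppose that the latter space has dimension at least two, and let $\Delta\in|\OO_C(1)\otimes\eta|$. We have $K_C=\OO_C(2)$ and $\deg\Delta=5=g(C)-1$. By Riemann--Roch, $\Delta$ lies on a pencil of conics. By B\'ezout, this pencil consists of a fixed line $\ell$ and the lines through a point $q$. Hence $\Delta=\ell.C$, or $q\in C$ and $\Delta=\ell.C+q-p$ for some $p\in C$. Since $\eta$ is non-trivial, we get $\eta=\OO_C(q-p)$ with $p\neq q$. Then $3p\sim3q$, which is impossible because a smooth plane quintic has gonality four.
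\end{proof}

The {\sl residual code} $\code_c$ is the image of $\code$ under the projection to the coordinates outside $\Sigma$.

\begin{lem}\label{open}
Assume that $w=12$. Then \\
a) $\dim\code_c=\dim\code-1$ and $\dim H^1(U,\FF_3)=1$, \\
b) a vector $\gamma=(\gamma_i)_{i\notin\Sigma}$ belongs to $\code_c$ iff $\sum_{i\notin\Sigma}\gamma_it_i$ restricts to zero in $H^2(U,\FF_3)$.
\end{lem}
\begin{proof}
If $c'\in\code$ is supported in $\Sigma$, then $\wt(c'-\lambda c)<12$ for some $\lambda\in\FF_3$. So $c'=\lambda c$ by Lemma~\ref{weights}. This gives the first equality in a).

The cohomology sequence of the pair $(S,U)$ reads
$$
0\lra H^1(U,\FF_3)\lra\bigoplus_{i\in\Sigma}(\FF_3s_i\oplus\FF_3t_i)\lra H^2(S,\FF_3)\lra H^2(U,\FF_3).
$$
By \eqref{eq-st}, a linear relation among the $s_i$ and $t_i$ in $H^2(S,\FF_3)$ involves no $s_i$. Thus $H^1(U,\FF_3)$ is the space of words supported in $\Sigma$, and b) follows as well.
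\end{proof}

Finally, recall the Griesmer bound \cite[Thm~2.7.4]{HP}. If a ternary code has length $n$, dimension $k$ and no non-zero word of weight less than $12$, then
\begin{equation}\label{eq-griesmer}
n\geq\sum_{i=0}^{k-1}\lceil12/3^i\rceil .
\end{equation}
For $k=3,4,5$ the right-hand side equals $18,19,20$.

\section{A splitting plane section}\label{sec:split}

In this section $c\in\code$ is a word of weight $12$. Our aim is the following result.

\begin{prop}\label{split}
There exists a divisor $D$ on $Z$ such that \\
a) $D.E=0$ for every curve $E$ contracted by $\varphi$, \\
b) $D^2-D.\sigma D\equiv-1 \bmod 3$.
\end{prop}

By Lemma~\ref{weights} we can choose non-zero sections $a\in H^0(K_Z)_1$ and $b\in H^0(K_Z)_2$. There are cubic forms $A,B$ and a quadratic form $Q$ such that
$$
a^3=A,\qquad b^3=B,\qquad ab=Q
$$
on $Z$. Hence, as in \cite{BR1},
\begin{equation}\label{eq-br}
AB-Q^3=l\cdot f
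\end{equation}
with a linear form $l$.

For an irreducible curve $\Gamma\subset X$ let $\ord_\Gamma$ be the valuation of the discrete valuation ring $\OO_{X,\Gamma}$. If $\Gamma$ lies in the plane $\{z=0\}$, then $\ord_\Gamma z$ is the multiplicity of $\Gamma$ in the plane quintic $\{z=f=0\}$. Since $\varphi$ is \'etale over the general point of $\Gamma$, we have
\begin{equation}\label{eq-ord}
\ord_\Gamma A\equiv\ord_\Gamma B\equiv0 \bmod 3 .
\end{equation}

\begin{lem}\label{normalform}
We have $l\neq0$. Moreover, there are linear forms $x,y,m$ and quadratic forms $q,r$ such that
\begin{equation}\label{eq-normal}
A=x^3+lq,\qquad B=y^3+lr,\qquad Q=xy+lm ,
\end{equation}
and $x,y$ are not both multiples of $l$.
\end{lem}
\begin{proof}
Suppose that non-zero forms of degrees $3,3,2$ satisfy $AB=Q^3$. By unique factorization we can write $Q=xy$ with linear forms $x,y$ in such a way that
\begin{equation}\label{eq-cases}
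(A,B)=(x^3,y^3),\qquad\mbox{or}\qquad (A,B)=(x^2y,xy^2)\ \mbox{ with $x,y$ independent}.
\end{equation}

Assume that $l=0$. In the first case of \eqref{eq-cases} the section $a$ is a multiple of $x$. It is then invariant, which is absurd. In the second case put $\Lambda:=\{x=y=0\}$. By \eqref{eq-ord}, every component of the plane section $\{x=0\}$ other than $\Lambda$ has multiplicity divisible by $3$. As the section has degree $5$, we get $\Lambda\subset X$ and $\ord_\Lambda x\geq2$. In the same way $\ord_\Lambda y\geq2$. But $x,y$ generate the maximal ideal of $\OO_{X,\Lambda}$, a contradiction. Hence $l\neq0$.

Let a bar denote the restriction to the plane $\{l=0\}$. Then $\bar A\bar B=\bar Q^3$.

Assume that $\bar Q\neq0$ and apply \eqref{eq-cases} to $\bar A,\bar B,\bar Q$. The first case gives \eqref{eq-normal}. In the second case
$$
A=x^2y+lq,\qquad B=xy^2+lr,\qquad Q=xy+lm ,
$$
where $x,y,l$ are independent. From \eqref{eq-br} we obtain
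$$
f\equiv q\,(xy^2+lr)\ \bmod (x,l)^2 .
$$
So the line $\Lambda:=\{x=l=0\}$ lies on $X$. Since $X$ is not singular along $\Lambda$, the form $q$ does not vanish on it. Thus $q$ and $y$ are units in $\OO_{X,\Lambda}$, and $\ord_\Lambda(xy^2+lr)\geq2$. It follows that $l$ generates the maximal ideal. Hence $\ord_\Lambda A=1$, which contradicts \eqref{eq-ord}.

Finally, assume that $\bar Q=0$. By symmetry we can suppose that $\bar A=0$. Then $A=lq$, $Q=lm$ and
$$
f=qB-l^2m^3 .
$$
As $X$ is irreducible, $\bar f=\bar q\bar B\neq0$. Let $\Gamma$ be a component of the plane cubic $\{\bar B=0\}$. The form $q$ does not vanish on $\Gamma$, since otherwise $X$ would be singular along $\Gamma$. So the multiplicity of $\Gamma$ in $\{\bar B=0\}$ equals $\ord_\Gamma l=\ord_\Gamma A$, which is divisible by $3$. Therefore $\bar B$ is a non-zero cube, and \eqref{eq-normal} holds with $x=0$.
\end{proof}

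\begin{lem}\label{avoid}
Let $P$ be a singular point of $X$ other than the $P_i$ with $i\in\Sigma$. Then $A$ and $B$ do not both vanish at $P$.
\end{lem}
\begin{proof}
The exceptional set over $P$ is simply connected, so $\pi$ is trivial over a neighbourhood of it. Choose one sheet and trivialize $\OO(1)$ near $P$. Since $X$ is normal, $a$ and $b$ define holomorphic germs on $(X,P)$. Extend them to germs $\tilde a,\tilde b$ on $(\PP_3,P)$. Then
$$
A=\tilde a^3+f\alpha,\qquad B=\tilde b^3+f\beta,\qquad Q=\tilde a\tilde b+f\gamma
$$
for some germs $\alpha,\beta,\gamma$, and \eqref{eq-br} yields
$$
l\equiv\tilde a^3\beta+\tilde b^3\alpha-3\tilde a^2\tilde b^2\gamma\ \bmod f .
$$
If $A(P)=B(P)=0$, then $\tilde a$ and $\tilde b$ vanish at $P$. As $f$ vanishes to order two at $P$, so does $l$. This is impossible for a non-zero linear form.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{split}]
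Put $\Pi:=\{l=0\}$ and $\Lambda:=\{l=x=y=0\}$. The set $\Lambda$ is a point or a line. The forms $A,B$ vanish on $\Lambda$, so by Lemma~\ref{avoid} no curve contracted by $\varphi$ is mapped into $\Lambda$.

By \eqref{eq-normal}, at each point of $\varphi^{-1}(\Pi\setminus\Lambda)$ we have
$$
(a,b)=(\omega^kx,\ \omega^{-k}y)
$$
for a unique $k\in\ZZ/3$. The function $k$ is locally constant, and $\sigma$ permutes its three level sets cyclically. Let $\divi(l)$ be the divisor of $l$ on $Z$. Let $D_0$ be the sum, with multiplicities, of those components of $\divi(l)$ which are not mapped into $\Lambda$ and on which $k=0$.

If $\Lambda$ is a point, we put $D:=D_0$. Then $D+\sigma D+\sigma^2D=\divi(l)$.

Suppose that $\Lambda$ is a line. By \eqref{eq-br} and \eqref{eq-normal} we have
$$
f\equiv x^3r+y^3q-3x^2y^2m\ \bmod l ,
$$
so $\Lambda\subset X$ and $n:=\ord_\Lambda l\geq3$. Let $\Lambda^*$ be the reduced curve $\varphi^{-1}(\Lambda)$. Then $H_Z.\Lambda^*=3$ and
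$$
D_0+\sigma D_0+\sigma^2D_0=\divi(l)-n\Lambda^* .
$$
If $n=3$, we put $D:=D_0$. Let $n>3$. By symmetry we can assume that $x$ is not a multiple of $l$. Then $x,l$ generate the maximal ideal of $\OO_{X,\Lambda}$, so $\ord_\Lambda x=1$. Therefore the function $(a/x)^3=1+lq/x^3$ equals $1$ on $\Lambda^*$. Hence $\Lambda^*=\Lambda_0+\sigma\Lambda_0+\sigma^2\Lambda_0$, where $\Lambda_0$ is the part on which $a/x=1$. In this case we put $D:=D_0+(n-3)\Lambda_0$.

a) Let $E$ be contracted to a point $P$. Then $P\notin\Lambda$. If $P\notin\Pi$, then $D$ does not meet $E$. If $P\in\Pi$, then $k$ is constant on $E$, so near $E$ the divisor $D$ is either $\divi(l)$ or zero. In all cases $D.E=0$.

b) The divisor $N:=D+\sigma D+\sigma^2D$ is linearly equivalent to $H_Z$ or to $H_Z-3\Lambda^*$. So $3\,D.H_Z=N.H_Z$ equals $15$ or $6$, and $D.H_Z\equiv-1 \bmod 3$. Since $D.\sigma^2D=D.\sigma D$, we obtain
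$$
D^2-D.\sigma D=D.N-3\,D.\sigma D\equiv D.H_Z\equiv-1 \bmod 3 . \qedhere
$$
\end{proof}

\begin{exmp}
For general forms in \eqref{eq-normal}, the plane $\Pi$ cuts $X$ in a quintic curve with an ordinary triple point at $\Lambda$. Its preimage in $Z$ consists of three curves $D,\sigma D,\sigma^2D$, which meet in the three points over $\Lambda$. Here $D.\sigma D=3$ and $D^2=-1$, so $D^2-D.\sigma D=-4$.
\end{exmp}

\section{The Eisenstein lattice of twelve cusps}\label{sec:lattice}

We maintain the notation of Sect.~\ref{sec:split}. The unramified cover $\pi^{-1}(U)\to U$ defines a local system $\RR$ of free $R$-modules of rank one on $U$, with monodromy group $\{1,\omega,\omega^2\}$. Its reduction $\RR/\theta\RR$ is the constant sheaf $\FF_3$. We define
$$
L:=H^2(U,\RR)/\mbox{torsion} .
$$

\begin{lem}\label{lattice}
a) The cup product induces a unimodular Hermitian form $\langle-,-\rangle$ on $L$. \\
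b) Reduction of coefficients induces an injection $L/\theta L\to H^2(U,\FF_3)$. \\
c) The lattice $L$ has rank $19$, signature $(2,17)$ and determinant $-1$.
\end{lem}
\begin{proof}
a) The ends of $U$ correspond to the links $M_i$ of the twelve cusps. These are lens spaces with fundamental group $\ZZ/3$, and $\RR$ is non-trivial on each of them. The groups $H^*(M_i,\RR)$ are computed by the complex
$$
R\xrightarrow{\ \zeta-1\ }R\xrightarrow{\ 1+\zeta+\zeta^2=0\ }R\xrightarrow{\ \zeta^{-1}-1\ }R ,
$$
where $\zeta$ is a primitive cube root of unity. So all of them are finite, and $H^2(M_i,\RR)=0$. Hence the map $H^2_c(U,\RR)\to H^2(U,\RR)$ is onto with finite kernel, and it is an isomorphism modulo torsion. By Poincar\'e duality the pairing
$$
H^2_c(U,\RR)\times H^2(U,\overline{\RR})\lra R
$$
is perfect modulo torsion. This proves a).

b) We have $H^0(U,\RR)=0$. So multiplication by $\theta$ gives the exact sequence
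$$
0\to\FF_3\to H^1(U,\RR)\xrightarrow{\theta}H^1(U,\RR)\to H^1(U,\FF_3)\to H^2(U,\RR)\xrightarrow{\theta}H^2(U,\RR)\to H^2(U,\FF_3).
$$
Thus the finitely generated $R$-module $H^1(U,\RR)$ has non-zero $\theta$-torsion. Its quotient by $\theta$ embeds in $H^1(U,\FF_3)$, which is one-dimensional by Lemma~\ref{open}.a. It follows that $H^1(U,\RR)$ is finite and that it maps onto $H^1(U,\FF_3)$. Hence $H^2(U,\RR)$ has no $\theta$-torsion. So $L/\theta L=H^2(U,\RR)/\theta H^2(U,\RR)$, and this space embeds in $H^2(U,\FF_3)$.

c) We have just seen that $H^0(U,\RR)$ and $H^1(U,\RR)$ are finite. By duality, and since the cohomology of the ends is finite, so are $H^3(U,\RR)$ and $H^4(U,\RR)$. Therefore
$$
\operatorname{rank}L=e(U)=55-12\cdot3=19 .
$$
The space $L\otimes_R\CC$ is a non-trivial eigenspace of $\sigma$ on $H^2(Z,\CC)$, and the form is a positive multiple of $\int_Z\alpha\wedge\bar\beta$. This eigenspace is orthogonal to an invariant ample class. So the form is positive on its parts of type $(2,0)$ and $(0,2)$, and negative on its part of type $(1,1)$. By Lemma~\ref{weights} the first two parts have dimension one each, which gives the signature. Finally, the determinant is a real unit of $R$ of sign $(-1)^{17}$.
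\end{proof}

A $2$-cycle $\xi$ on $Z$ can be moved off the twelve fixed points. It then projects to a $2$-cycle on $U$ with coefficients in $\RR$, and so it has a class $\tau(\xi)\in L$. The intersection points of the projections of $\xi$ and $\xi'$ correspond to the points of $\xi\cap\sigma^k\xi'$ for $k=0,1,2$. For a suitable choice of the generator $\sigma$ we thus have
\begin{equation}\label{eq-tau}
\langle\tau(\xi),\tau(\xi')\rangle=\sum_{k=0}^2\omega^k\,(\xi.\sigma^k\xi') .
\end{equation}
The image of $\tau(\xi)$ under the map of Lemma~\ref{lattice}.b is the class of the cycle $\pi_*\xi$.

We can now prove the restriction on residual codes.

\begin{thm}\label{residual}
Let $c\in\code$ be a word of weight $12$. Put $n:=\nu-12$ and $\rho:=\dim\code_c$. Then there exists a non-degenerate symmetric bilinear space $W$ over $\FF_3$ with
$$
\dim W=18-3n+2\rho,\qquad \det W=(-1)^{n-\rho},
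$$
and a linear map $\code_c\to W$ that preserves scalar products.
\end{thm}
\begin{proof}
For $i\notin\Sigma$ the preimage of $E_i'\cup E_i''$ in $Z$ consists of three disjoint copies of this configuration. Choose one of them. Let $\mathbf s_i,\mathbf t_i\in L$ be the images under $\tau$ of the corresponding lifts of $s_i,t_i$. Put $\mathbf v:=\tau(D)$, where $D$ is the divisor of Prop.~\ref{split}. By \eqref{eq-tau}, \eqref{eq-st} and Prop.~\ref{split}, the $2n+1$ vectors $\mathbf v,\mathbf s_i,\mathbf t_i$ are pairwise orthogonal in $L$, and
$$
\langle\mathbf v,\mathbf v\rangle=D^2-D.\sigma D\equiv-1 \bmod 3,\qquad
\langle\mathbf s_i,\mathbf s_i\rangle=-2,\qquad
\langle\mathbf t_i,\mathbf t_i\rangle=-6 .
$$

Complex conjugation is trivial modulo $\theta$. So, by Lemma~\ref{lattice}, $L/\theta L$ is a non-degenerate symmetric bilinear space of dimension $19$ and determinant $-1$. The reductions of $\mathbf v$ and of the $\mathbf s_i$ have Gram matrix $\operatorname{diag}(-1,1,\ldots,1)$. Their orthogonal complement $V$ is therefore non-degenerate, with
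$$
\dim V=18-n,\qquad \det V=1 .
$$

The reductions of the $\mathbf t_i$ span a totally isotropic subspace $T\subset V$. We represent the elements of $\FF_3$ by $0,\pm1$. Lemma~\ref{lattice}.b and Lemma~\ref{open}.b yield
\begin{equation}\label{eq-div}
\sum_{i\notin\Sigma}\gamma_i\mathbf t_i\in\theta L\qquad\mbox{iff}\qquad\gamma\in\code_c .
\end{equation}
Hence $\dim T=n-\rho$. We define $W:=T^\perp/T$, where the complement is taken in $V$. Then $V$ is the orthogonal sum of $W$ and $n-\rho$ hyperbolic planes. This gives the dimension and the determinant of $W$.

For $\gamma\in\code_c$, the vector
$$
\mathbf u_\gamma:=\theta^{-1}\sum_{i\notin\Sigma}\gamma_i\mathbf t_i
$$
belongs to $L$ by \eqref{eq-div}. It is orthogonal to $\mathbf v$ and to the $\mathbf s_i$, and $\langle\mathbf u_\gamma,\mathbf t_i\rangle=-6\gamma_i/\theta\in\theta R$. So $\mathbf u_\gamma$ defines an element of $W$. For $\gamma,\gamma'\in\code_c$ we have
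$$
\langle\mathbf u_\gamma,\mathbf u_{\gamma'}\rangle=\frac{-6}{\theta\bar\theta}\sum\gamma_i\gamma_i'=-2\sum\gamma_i\gamma_i'\equiv\gamma\cdot\gamma' \bmod 3 .
$$
To obtain the required map, send each vector $\gamma$ of a basis of $\code_c$ to the class of $\mathbf u_\gamma$.
\end{proof}

\begin{cor}\label{nineteen}
Let $\nu=19$ and let $c\in\code$ be a word of weight $12$. \\
a) If $\dim\code=3$, then $\code_c$ contains no word of weight $\equiv1 \bmod 3$. \\
b) If $\dim\code=4$ and $\code_c$ is non-degenerate, then $\det\code_c=1$.
\end{cor}
\begin{proof}
Here $n=7$, and $\rho=\dim\code-1$ by Lemma~\ref{open}.a. In case a) the space $W$ has dimension one and determinant $-1$, so $\gamma\cdot\gamma\in\{0,-1\}$ for all $\gamma\in\code_c$. In case b) it has dimension three and determinant $1$, and the map $\code_c\to W$ is an isometry onto $W$.
\end{proof}

\begin{exmp}
The signs can be tested on a K3 surface with nine cusps. Its code consists of the affine functions on $\FF_3^2$ (see \cite{Barth}). For a word of weight $6$ the lattice $L$ is negative definite of rank $6$, and $n=3$, $\rho=2$. The computation above, without the vector $\mathbf v$, gives a space $W$ of dimension one and determinant $-1$. Indeed, the residual code is $\{\gamma\in\FF_3^3:\sum\gamma_i=0\}$, and its non-zero weights are $2$ and $3$.
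\end{exmp}

\section{Ternary codes of length nineteen}\label{sec:codes}

Here we show that the conditions of Cor.~\ref{nineteen} cannot hold for all words of weight $12$.

\begin{prop}\label{codes}
Let $\code\subset\FF_3^{19}$ be a code of dimension $k\geq3$ whose non-zero weights belong to $\{12,15,18\}$. Then $k\leq4$, and there is a word $c\in\code$ of weight $12$ with the following property. \\
a) If $k=3$, then $\code_c$ contains a word of weight $\equiv1 \bmod 3$. \\
b) If $k=4$, then $\code_c$ is non-degenerate and $\det\code_c=-1$.
\end{prop}
\begin{proof}
The inequality $k\leq4$ results from \eqref{eq-griesmer}.

a) The plane $\PP(\code)$ has $13$ points and $13$ lines. For a point $p$ and a line $\ell$ we put
$$
u(p):=\frac{\wt(p)-12}{3}\in\{0,1,2\},\qquad u(\ell):=\sum_{p\in\ell}u(p) .
$$
A coordinate that does not vanish identically on $\ell$ is non-zero at exactly three of its four points. So the support of $\ell$ has $16+u(\ell)$ elements, and $u(\ell)\leq3$. In particular, every line $\ell$ contains a word $c$ of weight $12$. The other points of $\ell$ give words of weight $4+u(\ell)$ in $\code_c$. It therefore suffices to find a line with $u(\ell)\in\{0,3\}$.

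Suppose that $u(\ell)\in\{1,2\}$ for all lines, and put $m:=\sum_pu(p)$. Let $n\leq19$ be the size of the support of $\code$. Each of these $n$ coordinates is non-zero at nine points, so $m=3n-52$. On the other hand $4m=\sum_\ell u(\ell)\geq13$. Hence $n=19$ and $m=5$. Each point lies on four lines, and two distinct points lie on exactly one line, so
$$
\sum_\ell u(\ell)^2=m^2+3\sum_pu(p)^2\geq25+15=40 .
$$
But $u(\ell)^2=3u(\ell)-2$ for all $\ell$, so the same sum equals $3\cdot20-2\cdot13=34$. This contradiction proves a).

b) By \eqref{eq-griesmer} no coordinate vanishes identically on $\code$. No two coordinates are proportional, since their common kernel would be a three-dimensional code of length $17$, contrary to \eqref{eq-griesmer}. So the coordinates form a set $\Omega$ of $19$ distinct points in $\PP(\code^*)=\PP_3(\FF_3)$.

We call a line or a plane a $j$-line or a $j$-plane if it contains exactly $j$ points of $\Omega$. A word of weight $w$ defines a $(19-w)$-plane, so only $7$-planes, $4$-planes and $1$-planes occur. Let $a_7,a_4,a_1$ be their numbers. Counting planes, and their incidences with points and with ordered pairs of points of $\Omega$, we get
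$$
a_7+a_4+a_1=40,\qquad 7a_7+4a_4+a_1=19\cdot13,\qquad 42a_7+12a_4=19\cdot18\cdot4 .
$$
Hence $(a_7,a_4,a_1)=(30,9,1)$.

The numbers of points of $\Omega$ on the four planes through a $j$-line add up to $19+3j$. So $j\leq3$, and a $3$-line lies on $7$-planes only. Thus no three points of $\Omega$ in a $4$-plane are collinear. Such a plane contains six $2$-lines, four $1$-lines and three $0$-lines.

The four planes through a $0$-line are of type $(7,7,4,1)$ or $(7,4,4,4)$. The unique $1$-plane contains nine $0$-lines, so there are nine lines of the first type. There are $27$ incidences between $4$-planes and $0$-lines, so there are $(27-9)/3=6$ lines of the second type. Consequently the number of incidences between $7$-planes and $0$-lines is
$$
2\cdot9+6=24<30 .
$$
Hence some $7$-plane contains no $0$-line. Let $c$ be a word that defines it.

Let $n_j$ be the number of $j$-lines in this plane. We have
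$$
n_1+n_2+n_3=13,\qquad n_1+2n_2+3n_3=28,\qquad n_2+3n_3=21 ,
$$
so $(n_1,n_2,n_3)=(4,3,6)$. The code $\code_c$ consists of the linear forms on the plane, evaluated at its seven points of $\Omega$. A $j$-line corresponds to a pair of words of weight $7-j$. Thus the quadratic form $\gamma\cdot\gamma$ takes the value $1$ at six points of $\PP(\code_c)$ and the value $-1$ at three points.

For a degenerate form on $\FF_3^3$ these two numbers are $(0,0)$, $(9,0)$, $(0,9)$, $(3,3)$ or $(6,6)$. A non-degenerate form is equivalent to $\pm(z_1^2+z_2^2+z_3^2)$, and for the plus sign the numbers are $(3,6)$. Therefore the form on $\code_c$ is equivalent to $-(z_1^2+z_2^2+z_3^2)$, which has determinant $-1$.
\end{proof}

\section{Quintics with many cusps}\label{sec:proof}

\begin{proof}[Proof of Thm~\ref{main}]
Suppose first that $X$ has only A-D-E singularities and at least $19$ cusps. Choose $19$ of the cusps and let $\code$ be their code. By Lemma~\ref{dimension} we have $\dim\code\geq3$. By Lemma~\ref{weights} the non-zero weights belong to $\{12,15,18\}$. So Prop.~\ref{codes} applies, and the word $c$ it provides contradicts Cor.~\ref{nineteen}.

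Now let $X$ have $\nu$ cusps and an isolated singular point $P$ that is not A-D-E. We use the spectrum, normalized so that a cusp has spectral numbers $4/3$ and $5/3$. Choose an irrational number $\alpha$ with $3/4<\alpha<4/5$ and put $I:=(\alpha,\alpha+1)$. By Varchenko's bound \cite{Varchenko}, the singularities of $X$ have altogether at most
$$
\#\{(i,j,k)\in\{1,2,3,4\}^3 \, : \, (i+j+k)/5\in I\}=3+6+10+12+12=43
$$
spectral numbers in $I$.

The germ at $P$ deforms to one of the singularities $\tilde{\mathrm E}_6,\tilde{\mathrm E}_7,\tilde{\mathrm E}_8$ (see \cite[\S~15]{AGV}). These have the spectra of $x^3+y^3+z^3$, $x^4+y^4+z^2$ and $x^6+y^3+z^2$, with $7$, $8$ and $8$ spectral numbers in $I$ respectively. The number of spectral numbers in $(\alpha,\alpha+1]$ cannot increase under deformation \cite{Steenbrink}. So $P$ contributes at least $7$ spectral numbers to $I$. We obtain $2\nu+7\leq43$, i.e.\ $\nu\leq18$.
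\end{proof}

\begin{proof}[Proof of Cor.~\ref{exact}]
By \cite[Sect.~6]{BoRi} there is a complex quintic with exactly $18$ cusps and no other singularities. Now apply Thm~\ref{main}.
\end{proof}

\begin{remark}\label{sextic}
Our argument does not decide whether a sextic can have $37$ cusps. The vector $\mathbf v$ comes from the residual plane in \eqref{eq-br}. A sextic with equation $AB-Q^3=0$ has no residual plane, and we know no substitute for $\mathbf v$ in that case.
\end{remark}

\end{document}
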